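\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theor}{Theorem}[section]
\newtheorem{propo}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corollary}[theor]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ep}{\epsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[Forelli--Rudin estimates]{Forelli--Rudin estimates on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the integrals and the positive operators of Forelli and Rudin on an
irreducible bounded symmetric domain of arbitrary rank. For the integrals we
prove two-sided estimates for all real exponents. This closes the gap left by
Faraut and Kor\'anyi in 1990. The estimates come from a product formula, valid
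up to constants, for spherical means of the kernel in two arguments. For the
operators we characterize two-weight $L^p-L^q$ boundedness whenever $q\le p$,
$p=1$ or $q=\infty$, for all real parameters and with all critical cases
included. The criterion is a finite system of inequalities indexed by triples of
integers. We first transfer the problem to Gaussian integrals by a quadratic
map. Then we pass from finitely many multi-indices to all of them. An
interpolation step follows the convexity principle of Nowak and Stempak.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $D$ be the unit ball of $\C^d$, and put $h(z,w)=1-\langle z,w\rangle$,
$h(z)=h(z,z)$ and $g=d+1$. Consider the integrals
\begin{equation} \label{J}
J_{\nu,\gamma}(z)=\int_D \frac{h(w)^{\gamma}}{|h(z,w)|^{g+\gamma+\nu}}\,dV(w),
\qquad \gamma>-1,\quad \nu\in\mathbb R,
\end{equation}
and the operators
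\begin{equation} \label{S}
S_{\alpha,\beta,c}f(z)=h(z)^{\alpha}\int_D \frac{h(w)^{\beta}f(w)}{|h(z,w)|^{c}}\,dV(w),
\qquad \alpha,\beta,c\in\mathbb R,
\end{equation}
where $dV$ is Lebesgue measure. Much of the theory of Bergman spaces rests on
the next two results, see \cite{FR}, \cite[1.4.10]{R} and \cite{KZ}.

\begin{theor}[Forelli and Rudin] \label{thm:FR}
On the ball, $J_{\nu,\gamma}(z)$ is comparable with $1$ if $\nu<0$, with
$\log(2/h(z))$ if $\nu=0$, and with $h(z)^{-\nu}$ if $\nu>0$.
\end{theor}

\begin{theor}[Kures and Zhu] \label{thm:KZ}
Let $1<p<\infty$. On the ball, $S_{\alpha,\beta,c}$ is bounded on $L^p$ if and
only if $\alpha>-1/p$, $\beta>-1/p'$ and $c\le g+\alpha+\beta$.
\end{theor}

The $L^p-L^q$ theory on the ball is now complete \cite{CFWY,KU,ZZ}.

Formulas \eqref{J} and \eqref{S} make sense on any irreducible bounded symmetric
domain $D$, with $h$ the Jordan triple determinant and $g$ the genus. Let $r$ be
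the rank of $D$, let $a,b$ be its characteristic multiplicities, and put
$\rho=a(r-1)/2$. The classical result in this setting is
\cite[Theorem 4.1]{FK1}.

\begin{theor}[Faraut and Kor\'anyi] \label{thm:FK}
The function $J_{\nu,\gamma}$ is bounded if $\nu<-\rho$, and it is comparable
with $h(z)^{-\nu}$ if $\nu>\rho$.
\end{theor}

For $r\ge2$ a whole interval $|\nu|\le\rho$ is left out. Domains of rank two
were treated by Yan \cite{Y} and by Engli\v s and Zhang \cite{EZ}. For general
rank we know of no description of $J_{\nu,\gamma}$ in this interval. Ding
\cite{Ding} obtained a related integral estimate, and the difficulty of the
problem is noted again in \cite{HY}.

Positive operators of the form \eqref{S} have been studied in higher rank mostly
on Siegel domains, where dilations leave only one possible value of $c$. We
refer to B\'ekoll\'e and Bonami \cite{BB}, B\'ekoll\'e and Temgoua Kagou
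\cite{BT}, Sehba \cite{Se}, Nana and Sehba \cite{NaS}, and Calzi and Peloso
\cite{CP}. Bonami, Garrig\'os and Nana \cite{BGN} investigated $L^p-L^q$
estimates with loss for Bergman projections on bounded domains of tube type. On
a bounded domain $c$ is a free parameter, and to our knowledge the counterpart
of Theorem \ref{thm:KZ} has been open.

In this paper we solve both problems for every irreducible bounded symmetric
domain. Theorem \ref{thm:J} describes $J_{\nu,\gamma}$ up to constants for all
$\nu$. It is a companion of Theorem \ref{thm:M}, which does the same for the
mean of $|h(z,w)|^{-c}$ over the orbit of $w$ under the linear automorphisms of
$D$. Theorem \ref{thm:main} decides when $S_{\alpha,\beta,c}$ maps $L^p$ into
$L^q$, provided that $q\le p$, $p=1$ or $q=\infty$. For $1<p<q<\infty$ it gives
a sufficient condition, which we prove to be necessary only when $\alpha$ and
$\beta$ are not too small.

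The proof has parallels with the work of Nowak and Stempak \cite{NS} on
Laguerre potentials. They transfer estimates from a Euclidean setting through a
quadratic map, which reaches a discrete set of type multi-indices. They then
observe that the logarithm of the heat kernel is affine in the multi-index up to
a bounded error, and reach all other multi-indices by H\"older's inequality.
They call this second step the convexity principle, and we use its H\"older
argument in Theorem \ref{thm:CP}. In our situation the
quadratic map is the Gauss decomposition of a symmetric cone. The multi-index
records, on a dyadic scale, the degree of a spherical polynomial and the
distances of $z$ and $w$ from the boundary strata. The logarithm of the kernel
is only piecewise affine in this multi-index. The pieces are cones spanned by
finitely many vectors, labeled by triples of ranks, and these vectors take the
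place of the half-integer indices of \cite{NS}.

The paper is arranged as follows. Section \ref{sec:sph} recalls the
Faraut--Kor\'anyi expansion and estimates the spherical polynomials.
Section \ref{sec:int} deals with the integrals. In Section \ref{sec:op} we state
the result on operators and reduce it to a question about a matrix.
Section \ref{sec:conv} develops the convexity principle and completes the proof.
Section \ref{sec:final} contains examples and comments on the scope of the
results.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $D$ and on the
fixed real parameters, and $A\simeq B$ if also $B\lesssim A$. The letters $C$
and $\delta$ denote positive constants of this kind. The symbols $\wedge$ and
$\vee$ stand for minimum and maximum, taken coordinatewise for vectors, and
$t_+=t\vee0$. Further, $\mathbb N=\{0,1,\ldots\}$ and
$$
\Lambda=\{\mu\in\mathbb N^r:\mu_1\ge\ldots\ge\mu_r\},\qquad |\mu|=\mu_1+\ldots+\mu_r.
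$$
For $0\le n\le r$, the set $\Lambda_n$ consists of those $\mu\in\Lambda$ with
$\mu_j=0$ for $j>n$. Haar measures of compact groups have mass one, $L^p$ means
$L^p(D,dV)$, and $p'$ is the exponent conjugate to $p$.

\section{Spherical polynomials} \label{sec:sph}

Let $D\subset\C^d$ be an irreducible bounded symmetric domain in its circular
realization. The facts recalled here can be found in \cite{FK1,FK2}. One has
$$
d/r=1+\rho+b,\qquad g=2+2\rho+b.
$$
For $r=1$ we put $a=2$. Let $K$ be the identity component of the group of linear
automorphisms of $D$, and let $e_1,\ldots,e_r$ be a frame of tripotents. Each
$z\in\overline D$ lies in the $K$-orbit of exactly one point
$$
z_\ep=\sum_{j=1}^r(1-\ep_j)^{1/2}e_j,\qquad 0\le\ep_1\le\ldots\le\ep_r\le1,
$$
and we write $\ep=\ep(z)$. Then $h(z)=\ep_1\cdots\ep_r$, and $z\in D$ if and
only if $\ep_1>0$. For $K$-invariant $f$,
\begin{equation} \label{polar}
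\int_D f\,dV=C\int_{0<\ep_1<\ldots<\ep_r<1}f(z_\ep)\prod_j(1-\ep_j)^b
\prod_{i<j}(\ep_j-\ep_i)^a\,d\ep.
\end{equation}

The polynomials on $\C^d$ split into inequivalent irreducible $K$-modules
$\mathcal P_\m$, $\m\in\Lambda$. Let $d_\m$ be the dimension of $\mathcal P_\m$
and $E_\m$ its reproducing kernel for the Fock inner product. For real $s$,
\begin{equation} \label{FK}
h(z,w)^{-s}=\sum_{\m\in\Lambda}(s)_\m E_\m(z,w),\qquad
(s)_\m=\prod_{j=1}^r\Big(s-\frac a2(j-1)\Big)_{m_j},
\end{equation}
locally uniformly on $D\times D$. The spaces $\mathcal P_\m$ are orthogonal in
$L^2(h^\gamma dV)$, $\gamma>-1$. On $\mathcal P_\m$ the squared norm of that
space is $C_\gamma/(g+\gamma)_\m$ times the squared Fock norm. Upmeier's
dimension formula \cite{U} gives
\begin{equation} \label{dim}
d_\m\simeq W(\m)\prod_j(1+m_j)^b,\qquad W(\m):=\prod_{i<j}(1+m_i-m_j)^a.
\end{equation}

The frame determines a simple Euclidean Jordan algebra $X$ with unit
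$e=e_1+\ldots+e_r$. Its off-diagonal Peirce spaces $X_{ij}$ have dimension $a$.
We give $X$ the trace inner product and identify $\xi\in\mathbb R^r$ with
$\sum\xi_je_j$. Let $L$ be the identity component of the automorphism group of
$X$, and let $\Delta_1,\ldots,\Delta_r$ be the principal minors. The spherical
polynomials are
$$
\phi_\m(x)=\int_L\prod_{j=1}^r\Delta_j(\tau x)^{m_j-m_{j+1}}\,d\tau,\qquad m_{r+1}=0,
$$
and by \cite[Section 3]{FK1}
\begin{equation} \label{diag}
E_\m(z,z)=\frac{d_\m}{(d/r)_\m}\,\phi_\m\big(e-\ep(z)\big).
\end{equation}

We need two elementary lemmas. The first is well known.

\begin{lemma} \label{lem:har}
We have $h(z)\lesssim|h(z,w)|\lesssim1$ for $z,w\in D$. If the Bergman distance
between $z$ and $z'$ is bounded by a fixed number, then
$|h(z',w)|\simeq|h(z,w)|$ uniformly in $w\in D$. This applies to $z=z_\ep$ and
$z'=z_{\ep/2}$.
\end{lemma}

\begin{proof}
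The involution $\varphi_z$ of $D$ exchanging $0$ and $z$ satisfies
$$
h(\varphi_zx,\varphi_zy)=\frac{h(z)h(x,y)}{h(x,z)h(z,y)}.
$$
Write $z'=\varphi_zx$ and $w=\varphi_zy$. Then $h(z,w)=h(z)/h(z,y)$ and
$h(z',w)/h(z,w)=h(x,y)/h(x,z)$. Here $x$ stays in a compact subset of $D$, and
$h$ is a polynomial without zeros on $D\times\overline D$. This gives the first
two claims. The last one holds because the Bergman metric restricts to a
multiple of the product Poincar\'e metric on the polydisc spanned by the frame.
\end{proof}

For $\kappa,\mu\in\Lambda$ introduce the dyadic shells and blocks
\begin{align*}
D_\kappa&=\{z\in D:2^{-\kappa_j-1}<\ep_j(z)\le2^{-\kappa_j},\ j=1,\ldots,r\},\\
B_\mu&=\{\m\in\Lambda:2^{\mu_j}\le1+m_j<2^{\mu_j+1},\ j=1,\ldots,r\}.
\end{align*}
They form partitions of $D$ and of $\Lambda$, respectively.

\begin{lemma} \label{lem:dy}
Uniformly in $\kappa,\mu\in\Lambda$,
$$
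V(D_\kappa)\simeq\prod_j2^{-(1+a(j-1))\kappa_j},\qquad
\sum_{\m\in B_\mu}W(\m)\simeq\prod_j2^{(1+a(r-j))\mu_j}.
$$
\end{lemma}

\begin{proof}
The upper bounds follow from \eqref{polar}, $\ep_j-\ep_i\le\ep_j$ and
$m_i-m_j\le m_i$. For the lower bounds fix disjoint nondegenerate compact
intervals $\Gamma_1<\ldots<\Gamma_r$ in $(1/2,1)$. If
$2^{\kappa_j}\ep_j\in\Gamma_j$ for all $j$, then $1-\ep_j\simeq1$ and
$\ep_j-\ep_i\gtrsim2^{-\kappa_j}$ for $i<j$. If
$1+m_j=\lfloor2^{\mu_j+1}u_j\rfloor$ with $u_j\in\Gamma_{r+1-j}$, then
$\m\in B_\mu$ and $1+m_i-m_j\gtrsim2^{\mu_i}$ for $i<j$. The number of such
values of $m_j$ is $\gtrsim2^{\mu_j}$.
\end{proof}

The next estimate is the transference step. It is a coarse form of the bounds
for spherical functions of type $A$ due to Graczyk and Sawyer \cite{GS}. The
coarse form has a short direct proof, which we include.

\begin{propo} \label{pro:phi}
For $\m\in\Lambda$ and $0\le\ep_1\le\ldots\le\ep_r\le1/2$,
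$$
\exp\Big(-C\sum_jm_j\ep_j\Big)\lesssim
\phi_\m(e-\ep)\prod_{i<j}(1+m_i\ep_j)^{a/2}
\lesssim\exp\Big(-\delta\sum_jm_j\ep_j\Big).
$$
\end{propo}

\begin{proof}
Put $\mathcal B(\xi)=\int_L\exp(-\langle\tau\xi,\ep\rangle)\,d\tau$. The
projection of $\tau\ep$ onto the subalgebra with unit $e_1+\ldots+e_j$ has
eigenvalues in $[0,1/2]$, and their sum is
$\langle e_1+\ldots+e_j,\tau\ep\rangle$. Since
$\exp(-2u)\le1-u\le\exp(-u)$ on $[0,1/2]$, we get
$\mathcal B(2\m)\le\phi_\m(e-\ep)\le\mathcal B(\m)$. Also
$\mathcal B(\xi+e)\simeq\mathcal B(\xi)$. So it is enough to prove the stated
bounds with $\mathcal B(\xi)$ in place of $\phi_\m(e-\ep)$ and $\xi$ in place of
$\m$, where $\xi_1\ge\ldots\ge\xi_r>0$.

Let $G$ be the identity component of the linear group of the cone of $X$. It has
the Iwasawa decomposition $G=LAN^*$. Here $N$ is the lower triangular unipotent
group and $N^*$ its adjoint, while $A=\{P(x):x\in(0,\infty)^r\}$ with $P$ the
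quadratic representation. By \cite[Section VI.3]{FK2}, $N$ has global
coordinates $\zeta_{ij}\in X_{ij}$, $i<j$, in which
\begin{equation} \label{gauss}
\langle n\xi,e_j\rangle=\xi_j+\frac12\sum_{i<j}\xi_i\|\zeta_{ij}\|^2.
\end{equation}
Write $n=\tau_nt_n$ with $\tau_n\in L$ and $t_n\in AN^*$, and let $M$ be the
stabilizer of the frame in $L$. By the Bruhat decomposition, $n\mapsto\tau_nM$
is a diffeomorphism of $N$ onto an open subset of $L/M$, and the translates of
this subset by the Weyl group cover $L/M$. The Weyl group acts by permuting the
$e_j$. By compactness, the translates of the image of
$N_R=\{n:\|\zeta_{ij}\|\le R\text{ for all } i<j\}$ already cover $L/M$ for some
$R$. On $N_R$ the invariant measure of $L/M$ is comparable with $d\zeta$.

The map $t\mapsto P(\xi^{-1/2})\,t\,P(\xi^{1/2})$ fixes $A$ and multiplies the
root spaces of $N^*$ by the factors $(\xi_j/\xi_i)^{1/2}\le1$, $i<j$. Hence it
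sends $\{t_n:n\in N_R\}$ into a compact set independent of $\xi$. Therefore
$C^{-1}\xi\le t_n\xi\le C\xi$ in the order of the cone. Applying $\tau_n$ we
find that
$$
\langle\tau_n\xi,x\rangle\simeq\langle n\xi,x\rangle,\qquad n\in N_R,\quad x\in[0,\infty)^r.
$$
We combine this with \eqref{gauss} and with
$$
\int_{\|\zeta\|\le R}\exp(-u\|\zeta\|^2)\,d\zeta\simeq(1+u)^{-a/2},\qquad u\ge0,
$$
where $\zeta\in\mathbb R^a$. The untranslated chart gives the lower bound. All
the charts together give
$$
\mathcal B(\xi)\lesssim\sum_\pi\exp(-2\delta Q_\pi)\prod_{i<j}(1+\xi_i\ep_{\pi(j)})^{-a/2},
\qquad Q_\pi=\sum_j\xi_j\ep_{\pi(j)},
$$
where $\pi$ runs over the permutations of $\{1,\ldots,r\}$. For $j\le i$ we have
$\xi_i\ep_{\pi(j)}\le Q_\pi$. Thus, for each $i$,
$$
(1+Q_\pi)^{r}\prod_{j>i}(1+\xi_i\ep_{\pi(j)})\ge\prod_{j=1}^r(1+\xi_i\ep_j)
\ge\prod_{j>i}(1+\xi_i\ep_j).
$$
The powers of $1+Q_\pi$ are absorbed by $\exp(-\delta Q_\pi)$. Finally,
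$Q_\pi\ge\sum_j\xi_j\ep_j$ by the rearrangement inequality. The upper bound
follows.
\end{proof}

\section{Forelli--Rudin integrals} \label{sec:int}

For $c\in\mathbb R$ consider the spherical mean
$$
M_c(z,w)=\int_K|h(z,\tau w)|^{-c}\,d\tau,\qquad z\in D,\quad w\in\overline D.
$$
It depends only on $\ep=\ep(z)$ and $\ep'=\ep(w)$. Our results on integrals are
the following.

\begin{theor} \label{thm:M}
Let $c\in\mathbb R$. Uniformly in $z\in D$ and $w\in\overline D$,
$$
M_c(z,w)\simeq\prod_{j=1}^r\int_{\ep_j\vee\ep'_j}^2u^{g-c-2}
\prod_{i>j}\big[(u+\ep_i)(u+\ep'_i)\big]^{-a/2}\,du.
$$
\end{theor}

\begin{theor} \label{thm:J}
Let $\nu\in\mathbb R$ and $\gamma>-1$. Uniformly in $z\in D$,
\begin{equation} \label{Jest}
J_{\nu,\gamma}(z)\simeq\prod_{j=1}^r\int_{\ep_j}^2u^{\frac a2(j-1)-\nu-1}
\prod_{i>j}(u+\ep_i)^{-a/2}\,du.
\end{equation}
More explicitly, put $\vartheta_j=2j-1-2\nu/a$ and let $k_j$ be the least
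integer not smaller than $j\vee\vartheta_j$. Then
\begin{equation} \label{Jexp}
J_{\nu,\gamma}(z)\simeq\prod_{j:\,k_j\le r}\Big(L_j\;\ep_{k_j}^{\frac a2(\vartheta_j-k_j)}
\prod_{i>k_j}\ep_i^{-a/2}\Big).
\end{equation}
Here $L_j=\log(2\ep_{k_j+1}/\ep_{k_j})$ if $k_j=\vartheta_j$, with
$\ep_{r+1}=1$, and $L_j=1$ otherwise.
\end{theor}

If $\nu>\rho$, then $k_j=j$ for all $j$ and \eqref{Jexp} equals $h(z)^{-\nu}$.
If $\nu<-\rho$, the product is empty. Thus Theorem \ref{thm:J} contains Theorems
\ref{thm:FR} and \ref{thm:FK}. Taking $\ep'=0$ in Theorem \ref{thm:M} gives the
corresponding estimates for integrals over the Shilov boundary.

To prepare the proofs, fix $\sigma\in\mathbb R$. Given nondecreasing
$\ep,\ep'\in[0,1]^r$ with $\ep_1>0$, put $\eta_j=\ep_j\vee\ep'_j$ and
$$
F_j(u)=u^{-\sigma-1}\prod_{i>j}\big[(u+\ep_i)(u+\ep'_i)\big]^{-a/2},\qquad
I_j=\int_{\eta_j}^2F_j(u)\,\frac{du}u.
$$
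Observe that $F_j(1)\simeq1$ and that $F_j(u')\simeq F_j(u)$ for $u\le u'\le2u$.
In particular $I_j\gtrsim1$ and $I_j\gtrsim F_j(\eta_j)$. Moreover, $I_j$
changes only by a bounded factor when the $\ep_i$ and $\ep'_i$ do.

\begin{lemma} \label{lem:sort}
For $0\le n\le r$,
$$
\sum_{\substack{\mu\in\Lambda_n\\ 2^{-\mu_j}\ge\eta_j\ \text{for all } j}}\ \prod_{j=1}^rF_j(2^{-\mu_j})
\simeq\prod_{j\le n}I_j.
$$
\end{lemma}

\begin{proof}
If we do not require $\mu_1,\ldots,\mu_n$ to be ordered, the sum factorizes and
is comparable with the right-hand side. Now $F_j/F_{j+1}$ is decreasing and
$\eta_j\le\eta_{j+1}$. So when $\mu_j<\mu_{j+1}$, exchanging these two entries
preserves the constraints and does not decrease the product. Hence the unordered
sum is at most $r!$ times the ordered one.
\end{proof}

\begin{propo} \label{pro:sum}
Assume in addition that $\ep,\ep'\in[0,1/2]^r$. For $0\le n\le r$,
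$$
\Sigma_n:=\sum_{\m\in\Lambda_n}W(\m)\,\phi_\m(e-\ep)\,\phi_\m(e-\ep')\prod_j(1+m_j)^\sigma
\simeq\prod_{j\le n}I_j.
$$
\end{propo}

\begin{proof}
The set $\Lambda_n$ is the union of the blocks $B_\mu$, $\mu\in\Lambda_n$. We
have the identity
$$
2^{(\sigma+1+a(r-j))t}\prod_{i>j}\big[(1+2^t\ep_i)(1+2^t\ep'_i)\big]^{-a/2}=F_j(2^{-t}).
$$
So, by Lemma \ref{lem:dy} and Proposition \ref{pro:phi}, the contribution of
$B_\mu$ lies between constant multiples of
$$
\prod_jF_j(2^{-\mu_j})\exp(-C2^{\mu_j}\eta_j)\qquad\text{and}\qquad
\prod_jF_j(2^{-\mu_j})\exp(-\delta2^{\mu_j}\eta_j).
$$
The lower bound for $\Sigma_n$ now follows from Lemma \ref{lem:sort}. For the
upper bound we drop the ordering of $\mu$. When $2^{-t}<\eta_j$ we have
$F_j(2^{-t})\lesssim(2^t\eta_j)^CF_j(\eta_j)$, and therefore
$\sum_{t\in\mathbb N}F_j(2^{-t})\exp(-\delta2^t\eta_j)\lesssim I_j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:M} and \ref{thm:J}]
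By continuity we may assume that $w\in D$. By Lemma \ref{lem:har} and the
stability of the $I_j$, we may also assume that $\ep,\ep'\in(0,1/2]^r$. Formulas
\eqref{FK} and \eqref{diag} and Schur's orthogonality relations give
\begin{align*}
M_c(z,w)&=\sum_\m(c/2)_\m^2\,\frac{E_\m(z,z)E_\m(w,w)}{d_\m}\\
&=\sum_\m\frac{(c/2)_\m^2}{(d/r)_\m^2}\,d_\m\,\phi_\m(e-\ep)\,\phi_\m(e-\ep').
\end{align*}
Similarly, with $c=g+\gamma+\nu$,
\begin{equation} \label{Jser}
J_{\nu,\gamma}(z)=C_\gamma\sum_\m\frac{(c/2)_\m^2}{(g+\gamma)_\m(d/r)_\m}\,d_\m\,\phi_\m(e-\ep).
\end{equation}
Since $\phi_\m(e)=1$, the second series has the form of the first one with
$\ep'=0$.

For $t>0$ and real $s$ one has $|(s)_k|/(t)_k\lesssim(1+k)^{s-t}$,
$k\in\mathbb N$. The reverse inequality holds if $s>0$ or $k=0$. Let $n$ be the
number of $j\in\{1,\ldots,r\}$ with $c>a(j-1)$. In view of \eqref{dim}, each of
the two series is $\lesssim\Sigma_r$ and $\gtrsim\Sigma_n$, where
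$$
\sigma=c-g\ \text{ for } M_c,\qquad
\sigma=\nu-1-\rho\ \text{ and }\ \ep'=0\ \text{ for } J_{\nu,\gamma}.
$$
In both cases $\sigma\le c-g$. So for $j>n$ we have
$$
-\sigma-1-a(r-j)\ge1+b+a(j-1)-c\ge1,
$$
and hence $I_j\le\int_0^2u^{-\sigma-2-a(r-j)}\,du\lesssim1$. By Proposition
\ref{pro:sum}, both $\Sigma_n$ and $\Sigma_r$ are comparable with
$I_1\cdots I_r$. This proves Theorem \ref{thm:M} and \eqref{Jest}.

It remains to evaluate the $j$th integral in \eqref{Jest}. Let $j\le k\le r$ and
$\ep_k\le u\le\ep_{k+1}$, or $\ep_r\le u\le2$ when $k=r$. Then the integrand,
taken with respect to $du/u$, is comparable with
$$
u^{\frac a2(\vartheta_j-k)}\prod_{i>k}\ep_i^{-a/2}.
$$
The exponent of $u$ is positive for $j\le k<k_j$ and negative for $k>k_j$. For
$k=k_j$ it is negative unless $k_j=\vartheta_j$, when it vanishes. So the
integral is comparable with $1$ if $k_j>r$. Otherwise it is comparable with the
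value of the integrand at $u=\ep_{k_j}$, multiplied by $L_j$. This is
\eqref{Jexp}.
\end{proof}

As a consequence we obtain the boundary behavior of the Faraut--Kor\'anyi
hypergeometric functions, which were studied in rank two in \cite{EZ}.

\begin{corollary}
Let $s_0,\ldots,s_k,t_1,\ldots,t_k>\rho$ and $\nu=\sum s_i-\sum t_i$. Then
$$
\sum_{\m\in\Lambda}\frac{(s_0)_\m\cdots(s_k)_\m}{(t_1)_\m\cdots(t_k)_\m}\,E_\m(z,z)
$$
is comparable on $D$ with the right-hand side of \eqref{Jexp}.
\end{corollary}

\begin{proof}
Choose $\gamma>-1$ with $g+\gamma+\nu>2\rho$. Then the series is termwise
comparable with \eqref{Jser}.
\end{proof}

\section{Forelli--Rudin operators} \label{sec:op}

The operator $S_{\alpha,\beta,c}$ maps $L^p(h^{\gamma_1}dV)$ into
$L^q(h^{\gamma_2}dV)$ exactly when $S_{\alpha+\gamma_2/q,\,\beta-\gamma_1/p,\,c}$
maps $L^p$ into $L^q$. So the two-weight problem is contained in the unweighted
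one.

Fix $\alpha,\beta,c\in\mathbb R$ and $1\le p,q\le\infty$, and put
$$
\theta=1\wedge\Big(\frac1q+\frac1{p'}\Big),\qquad \omega(k)=k+\frac a2k(k-1).
$$
Thus $\theta=1$ if and only if $q\le p$. On the finite set
$$
\T=\{(m,k,l)\in\mathbb N^3:\ m\le k\le r,\ m\le l\le r\}
$$
define
$$
\Phi(m,k,l)=mc-k\alpha-l\beta-\theta m\Big[g-1-\frac a2(k+l-m-1)\Big]
-\frac{\omega(k)}q-\frac{\omega(l)}{p'}.
$$
The origin is always a zero of $\Phi$. We shall use the following conditions.
\begin{itemize}
\item[(A)] $\Phi\le0$ on $\T$.
\item[(B)] Either $p=1$, or no two distinct zeros of $\Phi$ in $\T$ have the same coordinate $k$.
\item[(C)] Either $q=\infty$, or no two distinct zeros of $\Phi$ in $\T$ have the same coordinate $l$.
\end{itemize}
The main result on operators is this.

\begin{theor} \label{thm:main}
Let $D$ be an irreducible bounded symmetric domain and let
$\alpha,\beta,c\in\mathbb R$.
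\begin{itemize}
\item[(i)] If $1\le q<p\le\infty$, then $S_{\alpha,\beta,c}\colon L^p\to L^q$ is
bounded if and only if $\Phi<0$ on $\T\setminus\{0\}$.
\item[(ii)] If $p=q$, or $p=1$, or $q=\infty$, then
$S_{\alpha,\beta,c}\colon L^p\to L^q$ is bounded if and only if {\rm(A)},
{\rm(B)} and {\rm(C)} hold.
\item[(iii)] If $1<p<q<\infty$, then {\rm(A)}, {\rm(B)} and {\rm(C)} imply
boundedness. If moreover
\begin{equation} \label{large}
\alpha+\frac1q>\rho\Big(\frac1{p'}-\frac1q\Big)_+,\qquad
\beta+\frac1{p'}>\rho\Big(\frac1q-\frac1{p'}\Big)_+,
\end{equation}
then they are also necessary, and they amount to $c\le\theta g+\alpha+\beta$.
\end{itemize}
\end{theor}

The proof is given in the next section. For $p\le q$ it is useful to write
$k=m+i$, $l=m+j$, $x=1/q$ and $y=1/p'$. A direct computation then shows that
\begin{equation} \label{Phi2}
\begin{split}
\Phi=m(c-\theta g-\alpha-\beta)
&-i\Big[\alpha+x+\frac a2\big(x(i-1)-m(y-x)\big)\Big]\\
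&-j\Big[\beta+y+\frac a2\big(y(j-1)-m(x-y)\big)\Big].
\end{split}
\end{equation}
For $r=1$ and $1<p=q<\infty$ this gives back Theorem \ref{thm:KZ}. The case
$c=g+\alpha+\beta$, $p=q$ of (ii) and the last assertion of (iii) are bounded
counterparts of results on Siegel domains from \cite{BT,Se,NaS}. The novelty
lies in (i) and (ii) for general $c$. There the largest admissible $c$ is a
minimum over all triples with $m\ge1$, and it can be strictly smaller than the
value suggested by rank one.

We now reduce the case $q\le p$ to a matrix. Call
$(\mu,\kappa,\lambda)\in\Lambda^3$ \emph{admissible} if
$\mu\le\kappa\wedge\lambda$. For such a triple define $\G(\mu,\kappa,\lambda)$ by
\begin{equation} \label{G}
\begin{split}
\log_2\G={}&(c-g+1)|\mu|+\frac a2\sum_{j<i}(\mu_j\wedge\kappa_i+\mu_j\wedge\lambda_i)\\
&-\sum_j\Big(\alpha+\frac{1+a(j-1)}q\Big)\kappa_j
-\sum_j\Big(\beta+\frac{1+a(j-1)}{p'}\Big)\lambda_j,
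\end{split}
\end{equation}
and put
$$
\M(\kappa,\lambda)=\sum_{\mu\in\Lambda,\ \mu\le\kappa\wedge\lambda}\G(\mu,\kappa,\lambda).
$$

\begin{propo} \label{pro:mat}
Let $1\le q\le p\le\infty$. Then $S_{\alpha,\beta,c}\colon L^p\to L^q$ is bounded
if and only if the matrix $\M$ defines a bounded operator from $\ell^p(\Lambda)$
to $\ell^q(\Lambda)$.
\end{propo}

\begin{proof}
Write $S=S_{\alpha,\beta,c}$. We use the classical averaging argument. Given
$f\ge0$, let $f^\sharp(w)$ be the norm of $\tau\mapsto f(\tau w)$ in $L^p(K)$.
Since $S$ commutes with $K$ and $q\le p$, Minkowski's inequality gives
$$
\|Sf(\tau z)\|_{L^q(K)}\le\|Sf(\tau z)\|_{L^p(K)}\le Sf^\sharp(z).
$$
Hence $\|Sf\|_q\le\|Sf^\sharp\|_q$, while $\|f^\sharp\|_p=\|f\|_p$. So we may
restrict $S$ to $K$-invariant functions. On these its kernel can be replaced by
$h(z)^\alpha M_c(z,w)h(w)^\beta$.

Let $z\in D_\kappa$ and $w\in D_\lambda$. We apply Theorem \ref{thm:M}, and then
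Lemma \ref{lem:sort} with $n=r$, $\sigma=c-g$, $\ep_j=2^{-\kappa_j}$ and
$\ep'_j=2^{-\lambda_j}$. Together with Lemma \ref{lem:dy} they show that
$$
h(z)^\alpha M_c(z,w)h(w)^\beta\simeq
V(D_\kappa)^{-1/q}\,\M(\kappa,\lambda)\,V(D_\lambda)^{-1/p'}.
$$
Put $f_\lambda=V(D_\lambda)^{-1/p'}\int_{D_\lambda}f\,dV$. For $K$-invariant
$f\ge0$ it follows that $\|Sf\|_q\simeq\|\M(f_\lambda)\|_{\ell^q}$. By H\"older's
inequality $\|(f_\lambda)\|_{\ell^p}\le\|f\|_p$, with equality when $f$ is
constant on each shell. Every nonnegative sequence arises from such an $f$, and
the conclusion follows.
\end{proof}

\section{Convexity principle} \label{sec:conv}

As in \cite[Section 5]{NS}, the principle has two parts, one for kernels and one
for operators. Let $1^k\in\Lambda$ be the vector whose first $k$ entries are $1$
and whose other entries are $0$. For $v=(m,k,l)\in\T$ put
$\langle v\rangle=(1^m,1^k,1^l)$. A \emph{chain} is a subset of
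$\T\setminus\{0\}$ that is totally ordered by the coordinatewise order.

The first part says that the values of $\G$ at the finitely many points
$\langle v\rangle$ determine all the others. The decomposition along chains used
here is familiar from the Lov\'asz extension of a set function \cite{Lo}.

\begin{propo} \label{pro:CP}
Let $q\le p$. The formula
$$
(\mu,\kappa,\lambda)=\sum_{v\in\T\setminus\{0\}}N_v\langle v\rangle
$$
is a bijection between admissible triples and families of numbers
$N_v\in\mathbb N$ supported on a chain. Moreover,
\begin{equation} \label{CP}
\G(\mu,\kappa,\lambda)=\prod_v\G(\langle v\rangle)^{N_v},\qquad
\G(\langle v\rangle)=2^{\Phi(v)}.
\end{equation}
\end{propo}

\begin{proof}
For $t=1,2,\ldots$ let $m_t$, $k_t$ and $l_t$ be the numbers of entries of
$\mu$, $\kappa$ and $\lambda$, respectively, that are at least $t$. Then
$v_t=(m_t,k_t,l_t)$ is a nonincreasing sequence in $\T$ that is eventually zero,
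and $(\mu,\kappa,\lambda)=\sum_t\langle v_t\rangle$. Conversely, any such
sequence produces an admissible triple and is recovered from it by this rule.
Letting $N_v$ count the $t$ with $v_t=v$, we get the bijection.

We have $|\mu|=\sum_tm_t$, $|\kappa|=\sum_tk_t$ and
$\sum_j(1+a(j-1))\kappa_j=\sum_t\omega(k_t)$. Since $m_t\le k_t$, also
$$
\sum_{j<i}\mu_j\wedge\kappa_i=\sum_t\#\{(j,i):j<i,\ j\le m_t,\ i\le k_t\}
=\sum_t\Big(m_tk_t-\frac{m_t(m_t+1)}2\Big).
$$
The same identities hold for $\lambda$ and $l_t$. Substituting them into
\eqref{G} and recalling that $\theta=1$, we obtain
$\log_2\G=\sum_t\Phi(v_t)$.
\end{proof}

The second part is the argument of \cite[Theorem 5.2]{NS}, with the Lebesgue
exponents allowed to vary.

\begin{theor} \label{thm:CP}
Let $H_0$ and $H_1$ be nonnegative kernels on a $\sigma$-finite measure space.
Assume that $H_i$ defines a bounded operator from $L^{p_i}$ to $L^{q_i}$, where
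$1\le p_i,q_i\le\infty$ and $i=0,1$. Let $0<s<1$ and
$$
\frac1p=\frac{1-s}{p_0}+\frac s{p_1},\qquad \frac1q=\frac{1-s}{q_0}+\frac s{q_1}.
$$
Then $H=H_0^{1-s}H_1^s$ defines a bounded operator from $L^p$ to $L^q$.
\end{theor}

\begin{proof}
Let $f\ge0$ and $\|f\|_p=1$. Put $f_i=f^{p/p_i}$ if $p<\infty$, and $f_i=f$ if
$p=\infty$. Then $f=f_0^{1-s}f_1^s$ and $\|f_i\|_{p_i}\le1$. H\"older's
inequality gives $Hf\le(H_0f_0)^{1-s}(H_1f_1)^s$ pointwise. A second application
gives $\|Hf\|_q\le\|H_0f_0\|_{q_0}^{1-s}\|H_1f_1\|_{q_1}^s$.
\end{proof}

The critical cases require one more observation.

\begin{lemma} \label{lem:lat}
Assume {\rm(A)}. If $v$ and $v'$ are zeros of $\Phi$ in $\T$, then so are
$v\vee v'$ and $v\wedge v'$.
\end{lemma}

\begin{proof}
The set $\T$ is closed under $\vee$ and $\wedge$. The function $\Phi$ is the sum
of $\theta\frac a2(mk+ml)$ and of functions of one coordinate. Hence
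$\Phi(v\vee v')+\Phi(v\wedge v')\ge\Phi(v)+\Phi(v')=0$, and both terms on the
left are nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume first that $q\le p$. By Proposition \ref{pro:mat} we may work with $\M$.
For $v=(m,k,l)\in\T$ and $n\ge1$, \eqref{CP} gives
\begin{equation} \label{ray}
\M(n1^k,n1^l)\ge2^{n\Phi(v)}.
\end{equation}
If $\M\colon\ell^p\to\ell^q$ is bounded, then its rows are uniformly bounded in
$\ell^{p'}$ and its columns in $\ell^q$. In particular (A) is necessary.

We prove (i). Here $p'<\infty$ and $q<\infty$. Suppose that $\Phi(v)=0$ for some
$v=(m,k,l)\ne0$. If $k=0$, then \eqref{ray} shows that a row of $\M$ is not in
$\ell^{p'}$. If $l=0$, a column is not in $\ell^q$. If $k,l\ge1$, then
\eqref{ray} and boundedness of $\M$ would give $\ell^p\subset\ell^q$, which is
false. So the condition in (i) is necessary. Conversely, if it holds, then by
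Proposition \ref{pro:CP}
$$
\sum_{\kappa,\lambda}\M(\kappa,\lambda)\le\prod_{v\ne0}\big(1-2^{\Phi(v)}\big)^{-1}<\infty.
$$
Thus $\M$ even maps $\ell^\infty$ into $\ell^1$.

Next let $p=q$ and assume (A). Suppose that (B) fails. Then $p'<\infty$, and by
Lemma \ref{lem:lat} there are distinct zeros $v\ge v'$ with the same coordinate
$k$. The $n+1$ triples
$$
i\langle v\rangle+(n-i)\langle v'\rangle,\qquad i=0,\ldots,n,
$$
are admissible and distinct. All of them have $\kappa=n1^k$, and $\G=1$ at each
of them by \eqref{CP}. So the row $\kappa=n1^k$ of $\M$ dominates a sequence of
nonnegative integers with sum $n+1$. Its $\ell^{p'}$ norm is therefore at least
$(n+1)^{1/p'}$, and $\M$ is unbounded. The same argument for columns shows that
(C) is necessary.

For sufficiency, suppose that (A) and (B) hold and that $p>1$. Fix $\kappa$ and
put $\kappa_{r+1}=0$. In the decomposition of an admissible triple
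$(\mu,\kappa,\lambda)$ we have
$$
\sum_{v=(m,k,l)}N_v=\kappa_k-\kappa_{k+1}\qquad\text{for each fixed } k=1,\ldots,r.
$$
By (B), each of these sums involves at most one zero of $\Phi$, and the origin
is the only zero with $k=0$. Hence the numbers $N_v$ with $\Phi(v)<0$ determine
all the others, and so they determine $\mu$ and $\lambda$. By \eqref{CP},
$$
\sum_\lambda\M(\kappa,\lambda)\le\prod_{v:\,\Phi(v)<0}\big(1-2^{\Phi(v)}\big)^{-1}.
$$
Thus $\M$ is bounded on $\ell^\infty$. In the same way, (A) and (C) show that
$\M$ is bounded on $\ell^1$ when $p<\infty$. This settles $p=\infty$ and $p=1$.
For $1<p<\infty$ we apply Theorem \ref{thm:CP} with $H_0=H_1=\M$. So (ii) holds
for $p=q$.

Now let $p<q$, and let $H(z,w)=h(z)^\alpha h(w)^\beta|h(z,w)|^{-c}$. If $p=1$
and $q=\infty$, then $\theta=0$, and (A) means that $\alpha\ge0$, $\beta\ge0$
and $c\le\alpha+\beta$. These inequalities are necessary for $H$ to be bounded,
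as one sees by taking $w=0$, $z=0$ and $z=w$. They are sufficient because
$h(z)\vee h(w)\lesssim|h(z,w)|\lesssim1$ by Lemma \ref{lem:har}.

In the remaining cases $0<\theta<1$. Define $t$ by $1/t=1/(\theta q)$, so that
$1/t'=1/(\theta p')$. Then $t=1$ exactly when $p=1$, and $t=\infty$ exactly when
$q=\infty$. The kernel $H^{1/\theta}$ belongs to the operator
$\widetilde S=S_{\alpha/\theta,\beta/\theta,c/\theta}$, and the function
attached to $\widetilde S\colon L^t\to L^t$ is $\Phi/\theta$. By what we have
proved, (A), (B) and (C) together are equivalent to boundedness of
$\widetilde S$ on $L^t$.

The constant kernel $1$ maps $L^1$ into $L^\infty$, and
$H=1^{1-\theta}(H^{1/\theta})^\theta$. So Theorem \ref{thm:CP} shows that these
conditions imply boundedness of $S_{\alpha,\beta,c}\colon L^p\to L^q$. If $p=1$,
then $1/\theta=q$, and boundedness of either operator means that
$\sup_w\int_DH(z,w)^q\,dV(z)<\infty$. If $q=\infty$, then $1/\theta=p'$, and
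boundedness of either operator means that
$\sup_z\int_DH(z,w)^{p'}\,dV(w)<\infty$. This completes the proof of (ii) and of
the first claim in (iii).

Finally, assume \eqref{large}. If $i\ge1$ in \eqref{Phi2}, then $m\le r-1$ and
the first bracket is positive. Likewise the second bracket is positive if
$j\ge1$. So for $c\le\theta g+\alpha+\beta$ we have $\Phi\le0$, with zeros only
among the points $(m,m,m)$. Hence (A), (B) and (C) hold. For the converse, test
the operator on the indicator function of the Bergman ball $B$ of radius $1$
centered at $z$. We have $V(B)\simeq h(z)^g$, and
$H\simeq h(z)^{\alpha+\beta-c}$ on $B\times B$ by Lemma \ref{lem:har}. Therefore
boundedness forces $h(z)^{\alpha+\beta-c+\theta g}\lesssim1$ on $D$, that is,
$c\le\theta g+\alpha+\beta$.
\end{proof}

\section{Final observations and remarks} \label{sec:final}

Effects of higher rank appear already without weights. Let $D$ be the Lie ball
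in $\C^d$, $d\ge3$, so that $r=2$, $a=d-2$ and $g=d$. Let $\alpha=\beta=0$ and
$2\le p=q<\infty$. By \eqref{Phi2}, only the triples $(1,1,1)$, $(2,2,2)$ and
$(1,2,1)$ matter, and Theorem \ref{thm:main} takes the following form.

\begin{corollary}
Let $2\le p<\infty$. On the Lie ball in $\C^d$, $d\ge3$, the operator
$S_{0,0,c}$ is bounded on $L^p$ if and only if
$$
c\le\min\Big\{d,\ \frac d2+1+\frac{d-1}p\Big\}\qquad\text{and}\qquad
(c,p)\ne\Big(d,\ \frac{2d-2}{d-2}\Big).
$$
\end{corollary}

So the largest admissible $c$ is attained for every such $p$ but one. At the
exceptional point the zeros $(1,1,1)$ and $(1,2,1)$ violate (C). For $c=d$ we
recover the range found in \cite{BB}.

Intermediate ranks enter when $r$ is larger. Take $\alpha=\beta=0$, $p=\infty$
and $q<\infty$. Then $\Phi$ is decreasing in $l$ for $l\ge m$, and it is negative
at all nonzero triples with $m=0$. So we may put $l=m\ge1$ in Theorem
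\ref{thm:main}(i), which gives the next statement.

\begin{corollary}
Let $1\le q<\infty$. The operator $S_{0,0,c}$ maps $L^\infty$ into $L^q$ if and
only if
$$
c<g+\min_{1\le m\le k\le r}\Big\{\frac{\omega(k)}{mq}-\frac a2(k-m)\Big\}.
$$
\end{corollary}

For $c=g$ this operator is, up to a constant, the Bergman projection with its
kernel replaced by the modulus. If $r\ge2$, the condition then reads $q<2+4/a$
when $a\ge2$, and $q<4+2/\lfloor r/2\rfloor$ when $a=1$. Compare \cite{BGN} for
domains of tube type.

Another comment concerns Theorem \ref{thm:J}. Beerends and Opdam \cite{BO}
identified series such as \eqref{Jser} with Heckman--Opdam hypergeometric
functions of type $BC$. Narayanan, Pasquale and Pusti \cite{NPP} proved
two-sided estimates for those functions at a fixed real spectral parameter.
Combining the two papers should give a different proof of \eqref{Jexp}, though
we have not seen this carried out. Theorem \ref{thm:M} involves two independent
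arguments and is not covered by these estimates. It is this theorem that the
proof of Theorem \ref{thm:main} requires.

Finally, we state what is not settled here. If $r\ge2$, $1<p<q<\infty$ and
\eqref{large} fails, we do not know the exact range of $c$, and we do not claim
that our sufficient condition is necessary. The reduction to $K$-invariant
functions in Proposition \ref{pro:mat} is not available in that case. Also, if
$|h(z,w)|^{-c}$ is replaced in \eqref{S} by $h(z,w)^{-c}$, then our conditions
remain sufficient. They need not be necessary, since cancellation is known to
matter in higher rank \cite{BBGR}.

\end{document}
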